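\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}

\title{{\normalsize\textbf{\MakeUppercase{Coalescing packet trains and the failure of the negligible jitter conjecture}}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract} The negligible jitter conjecture of Bonald, Prouti\`ere and Roberts asserts that, in a network of non-preemptive priority queues, a priority flow which starts out no burstier than a Poisson stream of packets of maximal size remains so. We disprove it for a single flow crossing a line of identical links, each with its own independent best-effort traffic. When the best-effort queues are saturated and their packet sizes are not constant, the flow leaves the $K$th link in trains whose lengths, divided by $\sqrt K$, have an explicit Rayleigh limit. This limit depends on the flow only through its load. The backlog which the flow then creates in a slower queue is of exact order $\sqrt K$. We also show that the conjecture fails for Poisson best-effort traffic, at every positive stable load and even if all packets have the same size, and that the failure survives small changes of the link rates and the addition of light priority cross traffic.

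\paragraph{Keywords:} Priority queues; Queueing networks; Renewal processes; Coalescing flows

\section{Introduction, Background and Motivation}

A link offering expedited forwarding carries priority packets and best-effort packets. It always chooses a priority packet if one is waiting, but it never interrupts a transmission. No packet is longer than the maximum transmission unit (MTU), which we take as the unit of length. Each link perturbs the spacing of a priority flow, and to dimension a network one needs to know how far these perturbations can accumulate. Bonald, Prouti\`ere and Roberts \cite{bpr01} conjectured that they remain negligible, in the sense that performance anywhere in the network can be bounded by replacing each flow with a Poisson stream of MTU-sized packets of the same load. This is known as the \textit{negligible jitter}, or \textit{better than Poisson}, conjecture. It reduces the dimensioning of a whole network to formulae for the $M/D/1$ queue.

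In this work we show that the conjecture is false on a line of identical links with independent cross traffic. Call a maximal run of back-to-back priority packets a \textit{train}. Suppose that the flow has load $\rho$ and packet size $a$, and that each link always has best-effort packets to send, with independent sizes. Our main result, Theorem \ref{thm:trains}, states that the number $L_K$ of packets in a typical train after $K$ links satisfies
\begin{equation}\label{eq:intro}
\lim_{K\to\infty}\Pb\Big(aL_K>x\,\frac{2\sigma\rho}{1-\rho}\sqrt K\Big)=e^{-x^2},\qquad x>0.
\end{equation}
Here $\sigma$ is an explicit function of the best-effort size distribution, and it is positive unless that distribution is a point mass. Formula \eqref{eq:intro} holds for every stationary ergodic flow, including periodic flows and the Poisson benchmark itself. Theorem \ref{thm:backlog} deduces that the backlog created by the flow is of exact order $\sqrt K$, so no bound independent of $K$ can hold. Theorems \ref{thm:poisson} and \ref{thm:robust} show that the failure needs neither saturation, nor unequal packet sizes, nor exactly equal link rates.

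The cause is the priority rule. A best-effort packet can push two priority packets together, but it cannot separate two which are already back to back. If time is measured by a clock which stops while priority packets are being sent, then a saturated link simply moves each priority packet to the next point of an independent renewal process. The flow therefore evolves as a system of coalescing random walks.

The conjecture has its origin in the work of Brichet, Massouli\'e and Roberts \cite{bmr97} on first-in-first-out (FIFO) multiplexers, and the evidence for it has been substantial. Besides the analysis and simulations in \cite{bpr01}, Massouli\'e \cite{m98} proved that being smoother than Poisson is preserved by a tandem of saturated FIFO queues with deterministic service and Poisson cross traffic, and, at the level of large deviations, by feed-forward networks of FIFO queues with deterministic service. An asymptotic comparison with Poisson traffic for superposed regulated flows is given in \cite{ygmr08}, and related comparisons for deterministic servers are in \cite{hw95,m97}. In the opposite direction, it is known that worst-case jitter can be arbitrarily large \cite{bbccl01}, and that FIFO networks can be unstable at small loads \cite{a09}. Those constructions use specially arranged routes and timings. Statistical bounds on long paths, which deteriorate with the number of links, are obtained in \cite{glb11}. To our knowledge, neither a counterexample with independent cross traffic nor the true order of growth was known.

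On the probabilistic side, our analysis belongs to the theory of coalescing flows, which goes back to Arratia \cite{a79}. Clustering on the scale $\sqrt K$ is classical for coalescing simple random walks \cite{bg80}, and convergence of iterated random monotone maps to coalescing Brownian motions has been proved by Norris and Turner \cite{nt15} and by Khanin and Li \cite{kl21}. We need only the motion of two points, which we treat directly by standard martingale arguments.

The paper is organised as follows. Section \ref{sec:notation} describes the model. Section \ref{sec:ressat} states the results for saturated links, and Section \ref{sec:resother} those for stable links and perturbed paths. They are proved in Sections \ref{sec:proofsat} and \ref{sec:proofother} respectively. Section \ref{sec:chain} studies the Markov chain which describes the distance between two packets, and Section \ref{sec:lemmas} proves the lemmas used along the way.

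\section{Main Results}

\subsection{Preliminary Definitions and Notation}\label{sec:notation}

We write $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$, $\erfc=1-\erf$ and $x_+=\max\{x,0\}$. Links transmit at unit rate, except in Theorem \ref{thm:robust} and Corollary \ref{cor:robust}.

\begin{definition}\label{def:flow}
A flow with packet size $a\in(0,1]$ and load $\rho\in(0,1)$ is a non-decreasing sequence of arrival times $(T^0_n)_{n\in\Zb}$ whose increments are stationary and ergodic with mean $a/\rho$. We put $\delta:=a/\rho-a>0$.
\end{definition}

Two examples are the periodic flow $T_n^0=na/\rho$, and the Poisson/MTU flow, for which $a=1$ and the increments are independent and exponential.

The flow crosses links $1,2,\dots$ in turn. Whenever a link is free, it starts the oldest waiting priority packet, counting one which arrives at that very instant. If there is none, it starts a best-effort packet, provided that one is available. Best-effort packets use one link only. Let $T^k_n$ be the time at which link $k$ starts to send packet $n$. The packet reaches link $k+1$ a constant time later, so after moving the time origin of that link we may regard $T_n^k$ as its arrival time there. For $k\geq1$ the sequence
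\[
X^k_n:=T^k_n-na,\qquad n\in\Zb,
\]
is non-decreasing, and packets $n-1$ and $n$ leave link $k$ back to back exactly when $X^k_{n-1}=X^k_n$.

\begin{definition}\label{def:trains}
For $K\geq1$, a train is a maximal set of indices on which $X^K$ is constant. Let $N_K$ be the number of packets ahead of packet $0$ in its train, and $p_K:=\Pb(N_K=0)$. Let $L_K$ be the number of packets in this train, conditionally on $N_K=0$. For $c\in(\rho,1)$ and $K\geq0$, let
\begin{equation}\label{eq:W}
W_K:=\sup_{m\geq0}\big(ma-c(T^K_0-T^K_{-m})\big).
\end{equation}
\end{definition}

By Lindley's recursion, $W_K$ is the backlog found by packet $0$ when the output of link $K$ feeds a FIFO queue of rate $c$. Taking $m=N_K$ in \eqref{eq:W} gives
\begin{equation}\label{eq:WN}
W_K\geq(1-c)aN_K.
\end{equation}
The conjecture bounds $W_K$ by the backlog of the $M/D/1$ queue fed by the Poisson/MTU flow of load $\rho$, which has mean $\rho/(2(c-\rho))$. The comparison may be understood for tail probabilities, for increasing convex functions, for exponential moments or just for means. Each of these readings implies that
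\begin{equation}\label{eq:NJ}
\text{the family $(W_K)_{K\geq1}$ is tight,}
\end{equation}
and it is this weak consequence which we refute.

Our first model of best-effort traffic gives each link an infinite supply of packets, whose sizes are independent with a law $\nu$ on $[b,1]$, where $b>0$. Such a link is never idle. Equip link $k$ with a clock which runs only while best-effort packets are being sent. Exactly $a$ units of priority work are sent between the starts of packets $n-1$ and $n$, so we can set this clock to read $X^k_n$ at the start of packet $n$, for every $n$. Let $R_k$ be the set of readings at which a best-effort packet ends, and write
\[
\up{x}_k:=\min\{y\in R_k:\ y\geq x\}.
\]
Between packets $n-1$ and $n$, the link is free at the times $y+na$ with $y\in R_k$ and $y\geq X^k_{n-1}$. Packet $n$ takes the first of these times which is not earlier than its arrival. Thus $X^k_n=\up{\max\{X^k_{n-1},T^{k-1}_n-na\}}_k$. Starting with an empty priority queue in the remote past, we obtain
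\begin{equation}\label{eq:link}
X^k_n=\Big\lceil\,\sup_{j\leq n}\,(T^{k-1}_j-ja)\Big\rceil_k.
\end{equation}

\begin{definition}\label{def:sat}
The saturated path is the steady state \eqref{eq:link} in which $R_1,R_2,\dots$ are stationary renewal processes on $\Rb$ with spacing law $\nu$, independent of each other and of the flow.
\end{definition}

By the renewal theorem, this is the regime reached by links which were switched on long ago, with uniformly distributed phases if $\nu$ is arithmetic. Let $\mu_j$ be the $j$th moment of $\nu$. Let $h$ be the largest number with $\nu(h\Zb)=1$, and put $h=0$ if there is none. We define
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac{\mu_3}{3\mu_1}-\frac{\mu_2^2}{4\mu_1^2}-\frac{h^2}{12},\qquad \ell:=\frac{2\sigma\rho}{1-\rho}.
\end{equation}
Proposition \ref{prop:chain} shows that $\sigma>0$ unless $\nu$ is a point mass.

\subsection{Trains and Backlogs on a Saturated Path}\label{sec:ressat}

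Our first theorem gives the length of the trains, as seen from a typical packet and from a typical train.

\begin{theorem}\label{thm:trains}
Consider any flow on a saturated path, and suppose that $\nu$ is not a point mass. Then for each $x>0$, as $K\to\infty$,
\begin{equation}\label{eq:trains}
\Pb\big(aN_K>x\ell\sqrt K\big)\to\erfc(x),\qquad \Pb\big(aL_K>x\ell\sqrt K\big)\to e^{-x^2}.
\end{equation}
Moreover, $a\,\Eb[L_K]=a/p_K\sim\frac{\sqrt\pi}{2}\,\ell\sqrt K$.
\end{theorem}

The next theorem identifies the order of the backlog, together with the Gaussian exponent of its tail on that scale.

\begin{theorem}\label{thm:backlog}
Under the assumptions of Theorem \ref{thm:trains}, let $c\in(\rho,1)$ and $\overline W_K:=W_K/((1-c)\ell\sqrt K)$. There is a constant $C$, depending only on $c$ and $\rho$, such that
\begin{align}
\liminf_{K\to\infty}\Pb(\overline W_K>x)&\geq\erfc(x), && x>0,\label{eq:lower}\\
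\limsup_{K\to\infty}\Pb(\overline W_K>x)&\leq Ce^{-(x-1)^2}, && x\geq1.\label{eq:upper}
\end{align}
In particular, $W_K\to\infty$ in probability, and the negligible jitter conjecture is false.
\end{theorem}

Both theorems are proved in Section \ref{sec:proofsat}.

\begin{remark}
If the best-effort sizes are $1/2$ and $1$ with equal probabilities, then $\sigma^2=1/18$. The assumption on $\nu$ cannot be removed. If all sizes equal $h$, then after link $1$ all differences $X^1_n-X^1_j$ are multiples of $h$, and every later link merely translates the flow.
\end{remark}

\begin{remark}
A slower link is not needed to see the effect. Let link $K+1$ have unit rate, and let it also carry an independent Poisson stream of priority packets of size $1$ and rate $\gamma\in(0,1-\rho)$. The head of the train of packet $0$ arrives $aN_K$ time units before it. The link must then send $N_K$ packets of the flow, and all the cross packets arriving in that interval, before it starts packet $0$. So the waiting time of packet $0$ is at least the number of these cross packets, which is asymptotic in probability to $\gamma aN_K$.
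\end{remark}

\begin{remark}
Two nearby statements are not contradicted by our results. The first compares only the exponential decay rates of the tails for fixed $K$, in the spirit of \cite{m98}. Indeed, \eqref{eq:link} gives $W_K\leq W_0+K$, so such rates cannot detect the trains. The second concerns FIFO links with equal packets and no best-effort class, where cross traffic can split a train.
\end{remark}

\subsection{Stable Links and Perturbed Paths}\label{sec:resother}

In our second model, the best-effort packets at each link have size $1$ and arrive as a Poisson process of rate $\beta\in(0,1-\rho)$. These processes are independent of each other and of the flow. Every link is now stable. Its steady state is given by Loynes' construction \cite{l62}: the total workload vanishes at arbitrarily early times, and the priority rule fixes the schedule within each busy period.

\begin{theorem}\label{thm:poisson}
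Consider any flow in this model, with any $\beta\in(0,1-\rho)$ and $c\in(\rho,1-\beta)$. There is $\eta>0$ such that
\[
\liminf_{K\to\infty}\Pb(W_K>x)\geq\eta\qquad\text{for every }x>0.
\]
In particular, $\Eb[W_K]\to\infty$ and \eqref{eq:NJ} fails.
\end{theorem}

Here $\rho$ and $\beta$ may be arbitrarily small, and with $a=1$ all packets in the network have the same size. This theorem uses our convention on packets which arrive at the instant when a link becomes free. On a saturated path such ties have probability zero.

Finally, we perturb the saturated path. Fix $r\in(\rho,1]$. Let link $k$ have rate $r_k\in[r,1]$, and let it also carry an independent Poisson stream of priority packets of size $1$ and rate $\varepsilon_k\in[0,r-\rho)$, which use that link only. Priority packets are sent in order of arrival. The steady state is as in Definition \ref{def:sat}, with the spacings of $R_k$ divided by $r_k$.

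\begin{theorem}\label{thm:robust}
Suppose that $\nu$ is not arithmetic. There is a constant $C$, depending only on $a,\rho,r$ and $\nu$, such that for all $m\geq1$ and $K\geq3$ the packets $-m,\dots,0$ of the flow leave link $K$ back to back with probability at least
\[
1-Cm\Big(\frac1{\sqrt K}+\sum_{k=2}^K\varepsilon_k+\sum_{k=2}^K(r_k-r_{k-1})_+\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:robust}
In the setting of Theorem \ref{thm:robust}, let $c\in(\rho,r)$ and $x>0$. There are $K$ and $\varepsilon>0$ such that $\Pb(W_K>x)\geq1/2$ whenever $\varepsilon_k\leq\varepsilon$ and $r_k-r_{k-1}\leq\varepsilon$ for $2\leq k\leq K$.
\end{corollary}

These three results are proved in Section \ref{sec:proofother}.

\section{Proofs for the Saturated Path}\label{sec:proofsat}

We begin with a lemma which applies to all three models. It is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:stat}
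For each $k$, the increments of $(T^k_n)_{n\in\Zb}$ are stationary with mean $a/\rho$, and $(T^k_n-T_0^k)/n\to a/\rho$ almost surely as $n\to\pm\infty$.
\end{lemma}

Put $X^0_n:=\sup_{j\leq n}(T^0_j-ja)$. The increments of $X^0$ are stationary and non-negative. Since $(T^0_{-m}+ma)/m\to-\delta$, we have
\begin{equation}\label{eq:lln}
\frac{X^0_0-X^0_{-m}}{m}\to\delta\quad\text{almost surely as }m\to\infty,
\end{equation}
and so these increments have mean $\delta$, by the ergodic theorem. As every $X^k$ is non-decreasing, \eqref{eq:link} becomes
\[
X^k_n=\up{X^{k-1}_n}_k,\qquad k\geq1.
\]
The process $R_k$ is stationary and independent of $X^{k-1}$. Hence, conditionally on the flow, $(X^k_0-X^k_{-m})_{k\geq0}$ is a Markov chain on $[0,\infty)$ which jumps from $g$ to a copy of $\up{g}_1-\up{0}_1$. We call it the \textit{gap chain}, denote it by $G$, and set
\[
f_K(g):=\Pb(G_K>0\mid G_0=g).
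\]
Its properties are collected in Proposition \ref{prop:chain}. We also write $M_K:=2\sigma\sqrt K/\delta$, so that $aM_K=\ell\sqrt K$.

\begin{proof}[Proof of Theorem \ref{thm:trains}]
We have $\Pb(N_K\geq m)=1-\Eb[f_K(X^0_0-X^0_{-m})]$. If $m/M_K\to x>0$, then \eqref{eq:lln} shows that $(X^0_0-X^0_{-m})/(2\sigma\sqrt K)\to x$ almost surely. The first limit in \eqref{eq:trains} now follows from Proposition \ref{prop:chain}(4) and bounded convergence.

By stationarity,
\begin{equation}\label{eq:palm}
\Pb(N_K=m)=p_K\,\Pb(L_K>m),\qquad m\geq0.
\end{equation}
Since $X^K_{-m}\leq X^0_{-m}+K\to-\infty$ as $m\to\infty$, the variable $N_K$ is finite, and summing \eqref{eq:palm} gives $\Eb[L_K]=1/p_K$. Also, \eqref{eq:palm} is non-increasing in $m$. We may therefore bound it above and below by its averages over blocks of about $\epsilon M_K$ indices, on the left and on the right of $xM_K$. Using the first limit in \eqref{eq:trains} and then letting $\epsilon\to0$, we obtain
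\begin{equation}\label{eq:local}
M_K\,p_K\,\Pb(L_K>xM_K)\to\frac2{\sqrt\pi}e^{-x^2},\qquad x>0.
\end{equation}
It remains to prove that $M_Kp_K\to2/\sqrt\pi$. Letting $x\to0$ in \eqref{eq:local} gives $\liminf M_Kp_K\geq2/\sqrt\pi$.

For the reverse inequality, note that the functions $u\mapsto f_n(2\sigma u\sqrt n)$ are non-decreasing, take values in $[0,1]$, vanish at $0$ and converge pointwise to $\erf$. So they converge uniformly on $[0,\infty)$. Since $\erf(u)\leq2u/\sqrt\pi$, there are numbers $\epsilon_n\to0$ with
\[
f_n(g)\leq\frac{g}{\sigma\sqrt{\pi n}}+\epsilon_n\mathbf 1_{\{g>0\}},\qquad g\geq0.
\]
Fix $t\in(0,1)$ and let $j=\lfloor tK\rfloor$. The gap $X^j_0-X^j_{-1}$ has mean $\delta$, and it is positive with probability $p_j\leq C\delta/\sqrt j$, by Proposition \ref{prop:chain}(3). The Markov property gives
\[
p_K=\Eb\big[f_{K-j}(X^j_0-X^j_{-1})\big]\leq\frac{\delta}{\sigma\sqrt{\pi(K-j)}}+\epsilon_{K-j}\frac{C\delta}{\sqrt j}.
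\]
Hence $\limsup M_Kp_K\leq2/\sqrt{\pi(1-t)}$, and we conclude by letting $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:backlog}]
The bound \eqref{eq:lower} follows from \eqref{eq:WN} and \eqref{eq:trains}. For \eqref{eq:upper}, define
\[
D_K(u):=\frac{X^K_0-X^K_{-\lfloor uM_K\rfloor}}{2\sigma\sqrt K},\qquad\theta:=\frac{c(1-\rho)}{(1-c)\rho}>1.
\]
Then $D_K$ is non-decreasing, and \eqref{eq:W} says that $\overline W_K$ is the supremum of $u-\theta D_K(u)$ over $u\in\{m/M_K: m\geq0\}$. If this supremum exceeds $x$, then $D_K(u)<(u-x)/\theta$ for some $u>x$. Taking $j=\lfloor u-x\rfloor$, we see that
\begin{equation}\label{eq:union}
\{\overline W_K>x\}\subset\bigcup_{j\geq0}A_{K,j},\qquad A_{K,j}:=\Big\{D_K(x+j)\leq\frac{j+1}\theta\Big\}.
\end{equation}

Let $x\geq1$. By \eqref{eq:lln} and Proposition \ref{prop:chain}(4), $D_K(u)$ converges in law to the variable $B_u$ defined there. The reflection principle gives $\Pb(B_u\leq z)\leq\erfc(u-z)\leq e^{-(u-z)^2}$ for $0\leq z\leq u$. Since $x+j-(j+1)/\theta\geq(x-1)+(1-1/\theta)j$, it follows that
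\begin{equation}\label{eq:term}
\limsup_{K\to\infty}\Pb(A_{K,j})\leq e^{-(x-1)^2}e^{-(1-1/\theta)^2j^2}.
\end{equation}

To sum over $j$, fix $\lambda\in(1/\theta,1)$. Let $E_K$ be the event that $X^0_0-X^0_{-\lfloor uM_K\rfloor}\geq2\sigma\lambda u\sqrt K$ for all $u\geq1$. By \eqref{eq:lln}, $\Pb(E_K)\to1$. On $E_K\cap A_{K,j}$ the gap chain decreases by at least $2\sigma\sqrt K(\lambda-1/\theta)(j+1)$ in $K$ steps. It is a martingale with increments bounded by $1$, so the Azuma--Hoeffding inequality, applied conditionally on the flow, gives
\[
\Pb(E_K\cap A_{K,j})\leq\exp\big(-2\sigma^2(\lambda-1/\theta)^2(j+1)^2\big).
\]
This is summable and independent of $K$. Fatou's lemma, \eqref{eq:union} and \eqref{eq:term} now yield \eqref{eq:upper}, with $C=\sum_{j\geq0}e^{-(1-1/\theta)^2j^2}$.
\end{proof}

\section{Proofs for Stable Links and Perturbed Paths}\label{sec:proofother}

With Poisson best-effort traffic the gaps no longer form a Markov chain, because a long train leaves a best-effort backlog behind it. We argue by contradiction instead. If the backlogs were tight, then each link would have a fixed positive chance of shortening a given gap, and the gaps would keep closing. This is the content of the next lemma, which is proved in Section \ref{sec:lemmas}.

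\begin{lemma}\label{lem:push}
Let $\beta<1-c$. For each $L>0$ there is $\pi(L)>0$ with the following property. Suppose that a link with Poisson best-effort traffic of rate $\beta$ receives priority packets at deterministic times $(T_n)$, with $T_n-T_{n-1}\geq a$ for all $n$, and that
\begin{equation}\label{eq:good}
\sup_{m\geq0}\big(ma-c(T_{-1}-T_{-1-m})\big)\leq L,\qquad g:=T_0-T_{-1}-a\leq L.
\end{equation}
Then, with probability at least $\pi(L)$, the times $T'_n$ at which the link starts these packets satisfy $T'_0-T'_{-1}-a\leq(g-1/2)_+$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For $k\geq1$ put $g^k_n:=X^k_n-X^k_{n-1}\geq0$. Consider a link $k\geq2$, and let $d_n:=T^k_n-T^{k-1}_n$ be the waiting times there. If packet $n$ arrives no later than the end of the transmission of packet $n-1$, then it is sent next, so $g^k_n=0$ and $d_n=d_{n-1}-g_n^{k-1}\leq d_{n-1}$. Otherwise it waits for at most one best-effort packet, and $d_n\leq1$. The second case occurs for arbitrarily negative $n$, because the link empties. We draw two conclusions.

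First, $g_n^{k-1}=0$ implies $g^k_n=0$. Thus $p_K=\Pb(g^K_0>0)$ decreases to a limit $p$, and
\begin{equation}\label{eq:decrement}
p_K-p_{K+J}=\Pb\big(g_0^K>0,\ g_0^{K+J}=0\big),\qquad J\geq1.
\end{equation}
Second, $0\leq d_n\leq1$ for all $n$. So if $W'_k$ denotes the supremum in \eqref{eq:good} for the times $T^k$, then $W'_k\leq W'_{k-1}+1$. By Lemma \ref{lem:stat}, $W'_k$ has the same law as $W_k$.

If $p=0$, then $\Pb(N_K<m)\leq mp_K\to0$ for each $m$. By \eqref{eq:WN}, the theorem holds with $\eta=1$.

If $p>0$, we claim that it holds with $\eta=p/2$. Otherwise there is $L$ such that $\Pb(W_K>L)\leq p/2$ for infinitely many $K$, and we may take $L\geq4\delta/p$. As $\Eb[g_0^K]=\delta$, Markov's inequality gives, for these $K$,
\[
\Pb\big(W'_K\leq L,\ 0<g^K_0\leq L\big)\geq p-\frac p2-\frac\delta L\geq\frac p4.
\]
Let $J=\lceil 2L\rceil$. On this event $W'_k\leq L+J$ for $K\leq k\leq K+J$. The best-effort traffic of each link is independent of its priority input, so we can apply Lemma \ref{lem:push} conditionally at links $K+1,\dots,K+J$ in turn. With conditional probability at least $\pi(L+J)^J$, each of these links closes the gap or shortens it by at least $1/2$, and then $g_0^{K+J}=0$. By \eqref{eq:decrement}, $p_K-p_{K+J}\geq\frac p4\pi(L+J)^J$ for infinitely many $K$. This contradicts the convergence of $p_K$.
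\end{proof}

For the perturbed path we use the following standard estimate; compare \cite[Chapter 17]{lpw09}. A proof is included in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:hit}
Let $Z$ be a non-negative martingale with increments bounded by $B$. Suppose that the conditional variance of $Z_{k+1}-Z_k$ is at least $v_0>0$ on $\{Z_k>0\}$, for all $k\geq0$. Then
\[
\Pb(Z_n>0)\leq\Big(1+\frac{1+B}{v_0}\Big)\frac{\Eb[Z_0]}{\sqrt n},\qquad n\geq1.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Put $\Gamma_k:=T^k_0-T^k_{-m}-ma/r_k\geq0$. We must bound $\Pb(\Gamma_K>0)$, and we do so by comparing $\Gamma$ with a martingale.

List all priority packets at link $k\geq2$ in order of arrival. Let $t_i$ be the arrival time of the $i$th, and let $e_i$ be the total transmission time of the priority packets ahead of it. The latter is normalised to vanish at packet $0$ of the flow, so it is negative for earlier packets. The argument leading to \eqref{eq:link} shows that the $i$th packet starts at time
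\[
e_i+\Big\lceil\,\sup_{j\leq i}\,(t_j-e_j)\Big\rceil_k.
\]
Let $\xi_k$ and $\xi'_k$ be the values of this supremum at packets $-m$ and $0$ of the flow. Define
\[
Z_1:=\Gamma_1,\qquad Z_k:=\up{\xi_k+Z_{k-1}}_k-\up{\xi_k}_k,\qquad\Delta_k:=ma\Big(\frac1{r_{k-1}}-\frac1{r_k}\Big)_+.
\]

Call link $k$ \textit{bad} if a cross packet arrives there during $[T^{k-1}_{-m},T^{k-1}_0]$, or if $R_k$ meets $[\xi_k+Z_{k-1},\xi_k+Z_{k-1}+\Delta_k)$. The first interval has mean length $ma/\rho$, by Lemma \ref{lem:stat}. The process $R_k$ is independent of $(\xi_k,Z_{k-1})$ and has intensity at most $1/b$. Hence link $k$ is bad with probability at most
\begin{equation}\label{eq:bad}
\frac{ma}\rho\,\varepsilon_k+\frac{ma}{br^2}(r_k-r_{k-1})_+.
\end{equation}

Suppose that link $k$ is not bad and that $\Gamma_{k-1}\leq Z_{k-1}$. Then packets $-m,\dots,0$ are consecutive in the list. Their arrival times are at least $a/r_{k-1}$ apart, so
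\[
T^{k-1}_j-T^{k-1}_{-m}-\frac{(j+m)a}{r_k}\leq\Gamma_{k-1}+\Delta_k,\qquad-m\leq j\leq0.
\]
Therefore $\xi'_k\leq\xi_k+Z_{k-1}+\Delta_k$, and $\Gamma_k=\up{\xi'_k}_k-\up{\xi_k}_k\leq Z_k$. By induction, $\Gamma_K\leq Z_K$ if none of the links $2,\dots,K$ is bad.

Given the past, $r_kZ_k$ is distributed as one step of the gap chain from $r_kZ_{k-1}$. By Proposition \ref{prop:chain}(1), $Z$ is a martingale with increments bounded by $1/r$ and conditional variances $v(r_kZ_{k-1})/r_k^2$. For $k\geq3$, either $Z_{k-1}=0$ or $r_kZ_{k-1}\geq rb$. Moreover, $\inf_{g\geq rb}v(g)>0$ by Proposition \ref{prop:chain}(2), since $h=0$. Lemma \ref{lem:hit}, applied from time $2$ with $\Eb[Z_2]=\Eb[\Gamma_1]\leq ma/\rho$, gives $\Pb(Z_K>0)\leq Cm/\sqrt K$. Adding the probabilities \eqref{eq:bad} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robust}]
On the event in Theorem \ref{thm:robust} we have $W_K\geq ma(1-c/r)$. Choose $m$ so that this exceeds $x$, then $K\geq3$ with $Cm/\sqrt K\leq1/4$, and finally $\varepsilon$ with $2CmK\varepsilon\leq1/4$.
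\end{proof}

\section{Auxiliary Results on the Gap Chain}\label{sec:chain}

Let $O(x):=\up{x}_1-x\in[0,1]$ be the overshoot of the stationary renewal process $R_1$. For each $x$ it has density $\nu((y,1])/\mu_1$ in $y\in[0,1]$, and so
\begin{equation}\label{eq:varO}
\Var O(x)=\frac{\mu_3}{3\mu_1}-\frac{\mu_2^2}{4\mu_1^2}.
\end{equation}
Put $v(g):=\Eb[(O(g)-O(0))^2]$. Let $\mathcal S:=\{h,2h,\dots\}$ if $h>0$, and $\mathcal S:=[b,\infty)$ if $h=0$.

\begin{proposition}\label{prop:chain}
Suppose that $\nu$ is not a point mass. Then the following hold.
\begin{enumerate}
\item[(1)] The gap chain is a non-negative martingale with increments bounded by $1$. A step from $g$ has variance $v(g)$, and $G_k\in\{0\}\cup\mathcal S$ for $k\geq1$.
\item[(2)] The function $v$ is continuous and positive on $(0,\infty)$, and $v(g)\to2\sigma^2>0$ as $g\to\infty$ in $\mathcal S$.
\item[(3)] Each $f_K$ is non-decreasing, and there is $C$ such that $f_K(g)\leq Cg/\sqrt K$ for all $g\geq0$ and $K\geq2$.
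\item[(4)] Let $B_u$ be the position at time $1$ of a Brownian motion with variance $1/2$ per unit time, started at $u>0$ and absorbed at $0$. If $g_K/(2\sigma\sqrt K)\to u$ and $G_0=g_K$, then $G_K/(2\sigma\sqrt K)$ converges in law to $B_u$, and $f_K(g_K)\to\erf(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A step from $g$ is distributed as $O(g)-O(0)$, and these two variables have the same law. The new position is a finite sum of spacings of the renewal process.

(2) The function $O$ is bounded and almost surely continuous at each fixed point, so $v$ is continuous. Suppose that $v(g)=0$ for some $g>0$. By stationarity and left continuity, almost surely $O(x+g)=O(x)$ for all $x$. Then the sequence of spacings of $R_1$ is periodic. This has probability zero, because $\nu$ is not a point mass.

Let $h=0$. Given $O(0)=y$, the variable $O(g)$ with $g>1$ is the overshoot at $g-y$ of a renewal process started at $0$. By the renewal theorem \cite[Chapter XI]{f71}, it converges in law to the stationary overshoot as $g\to\infty$. Hence the covariance of $O(0)$ and $O(g)$ tends to $0$, and $v(g)\to2\Var O(0)=2\sigma^2$. This is positive since $O(0)$ has a density.

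Let $h>0$. Then $R_1=U+hR'$, where $U$ is uniform on $[0,h)$ and $R'$ is an independent stationary aperiodic renewal set in $\Zb$. Thus $O(jh)=U+hJ_j$, where $J_j$ is the distance from $j$ to the first point of $R'$ in $[j,\infty)$. By the discrete renewal theorem, $J_0$ and $J_j$ are asymptotically independent. So
\[
v(jh)\to2h^2\Var J_0=2\big(\Var O(0)-h^2/12\big)=2\sigma^2,
\]
by \eqref{eq:varO}. As $\nu$ charges some point at least $2h$, the variable $J_0$ is not constant, and $\sigma>0$.

(3) The maps $\up{\cdot}_k$ are non-decreasing, which gives the monotonicity. By (2), $\inf_{\mathcal S}v>0$. The bound follows from Lemma \ref{lem:hit}, applied from time $1$.

(4) Fix $\epsilon\in(0,\min\{u,1\})$, and let $\tau$ be the first time at which $G\leq2\sigma\epsilon\sqrt K$. By (1) and (2), $v(G_k)\to2\sigma^2$ as $K\to\infty$, uniformly over $1\leq k<\tau$. Continue the process after $\tau$ with independent symmetric steps $\pm\sqrt2\sigma$, speed up time by $K$, and divide space by $2\sigma\sqrt K$. The resulting martingales have uniformly vanishing jumps, and their predictable quadratic variations converge to $t/2$. By the martingale invariance principle \cite[Theorem 7.1.4]{ek86}, they converge in law to a Brownian motion with variance $1/2$ per unit time, started at $u$.

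Let $\tau_\epsilon$ be the hitting time of $\epsilon$ by this Brownian motion. It is an almost surely continuous functional of the path, and it has a continuous law. So the law of $G_K/(2\sigma\sqrt K)$ on $\{\tau>K\}$ converges to the law of the Brownian position at time $1$ on $\{\tau_\epsilon>1\}$. On the complementary event we distinguish whether or not $\tau\leq(1-\epsilon)K$. The strong Markov property and (3) give
\[
\limsup_{K\to\infty}\Pb(\tau\leq K,\ G_K>0)\leq2\sigma C\sqrt\epsilon+\Pb(1-\epsilon\leq\tau_\epsilon\leq1),
\]
which tends to $0$ with $\epsilon$. Hence the law of $G_K/(2\sigma\sqrt K)$ on $\{G_K>0\}$ converges weakly to that of $B_u$ on $\{B_u>0\}$. The latter has mass $\erf(u)$ by the reflection principle, and both claims follow.
\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
We use induction on $k$, the case $k=0$ being Definition \ref{def:flow}. The renewal process and the Poisson streams of link $k$ are independent of $T^{k-1}$, and their laws are invariant under translation. So the data of link $k$, seen from the arrival of packet $n$, form a stationary sequence in $n$. The priority load, and for a stable link the total load, is less than the link rate. Hence the waiting times $d_n=T^k_n-T^{k-1}_n$ are finite, and they are stationary jointly with the increments of $T^k$. In particular $d_n/n\to0$ in probability, and so $(T^k_n-T^k_0)/n\to a/\rho$ in probability. By the ergodic theorem for non-negative variables, this ratio converges almost surely to the conditional mean of an increment given the invariant $\sigma$-field. That conditional mean therefore equals $a/\rho$.
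\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:push}]
We exhibit an event on which a single best-effort packet finds the link empty just ahead of packet $-1$. Take $T_{-1}=0$, and put
\[
F:=\Rb\setminus\bigcup_n[T_n,T_n+a),\qquad I(s):=\operatorname{Leb}(F\cap[-s,0]),\qquad s_0:=\frac{L+2}{1-c}.
\]
If $m$ of the intervals $[T_n,T_n+a)$ meet $[-s,0)$, then $T_{-1-m}>-s-a$, and \eqref{eq:good} gives $ma\leq L+1+cs$. Hence
\begin{equation}\label{eq:free}
I(s)-1\geq(1-c)(s-s_0),\qquad s\geq0.
\end{equation}
In particular, the set $H:=\{t\in F:\ t<0,\ I(-t)<1/2\}$ has measure $1/2$ and lies in $(-s_0,0)$.

Consider the following two independent events for the best-effort arrivals.
\begin{enumerate}
\item[(i)] For every $s\geq s_0$, there are at most $(1-c)(s-s_0)$ arrivals in $[-s,-s_0]$.
\item[(ii)] There is exactly one arrival in $(-s_0,L+2]$, and its time $t$ belongs to $H$.
\end{enumerate}
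By the ballot theorem \cite{t67}, (i) has probability $1-\beta/(1-c)$. So both occur with probability
\[
\pi(L):=\Big(1-\frac\beta{1-c}\Big)\frac\beta2\,e^{-\beta(s_0+L+2)}>0.
\]

Suppose that they do, and let $s\geq-t$. Since $t\in F$, the priority packets arriving in $[-s,t)$ have their intervals $[T_n,T_n+a)$ inside $[-s,t)$. Their total size is thus at most $(t+s)-(I(s)-I(-t))$. The best-effort work arriving in $[-s,t)$ is zero if $s<s_0$, and is at most $I(s)-1$ if $s\geq s_0$, by (i) and \eqref{eq:free}. In both cases the total work arriving in $[-s,t)$ is at most $t+s$. By Loynes' formula, the link is empty when the best-effort packet arrives at time $t$.

That packet is therefore sent during $[t,t+1]$, and no other best-effort packet is present up to time $L+2$. The first priority packet to arrive after $t$ waits until $t+1$, and the waiting times then decrease by the successive gaps. So packet $-1$ waits for a time $d=1-I(-t)>1/2$, and packet $0$ waits for a time $(d-g)_+$. We conclude that
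\[
T'_0-T'_{-1}-a=g+(d-g)_+-d=(g-d)_+\leq(g-1/2)_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
By conditioning we may assume that $Z_0$ is a constant. Since $0$ is absorbing, and the bound is trivial if $Z_0\geq\sqrt n$, we may also assume that $0<Z_0<\sqrt n$. Let $\tau$ be the exit time from $(0,\sqrt n)$. Then $Z_{n\wedge\tau}\leq\sqrt n+B$, and so
\[
v_0\,n\,\Pb(\tau>n)\leq v_0\,\Eb[n\wedge\tau]\leq\Eb[Z_{n\wedge\tau}^2]\leq(\sqrt n+B)Z_0.
\]
If $Z_n>0$, then either $\tau>n$ or $\sup_kZ_k\geq\sqrt n$. The second event has probability at most $Z_0/\sqrt n$ by Doob's inequality, and adding the two bounds proves the lemma.
\end{proof}

\end{document}
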